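\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title{On the Double Centralizer Theorem\\ for Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ be a modular category, $\K$ a full tensor subcategory closed under direct sums, subobjects and duals, and $\K'$ its centralizer. M\"uger's double centralizer theorem states that $\K''=\K$ and $\dim\K\cdot\dim\K'=\dim\C$.

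We derive both statements from a single diagram, a chain of two rings joining two strands, which we evaluate in two ways. Modularity is used only to solve a system of linear equations with matrix $S$. The proof needs no handle slides, characters of the fusion ring, orthogonality relations or positivity, and it works over any field. We also include the deduction of M\"uger's two structure theorems: (1) a modular subcategory is a direct factor, and (2) a modular category is a finite product of prime ones.
\end{abstract}

\section{Introduction}

Modular categories \cite{t} are the algebraic data behind the Reshetikhin--Turaev invariants of 3-manifolds \cite{rt}. Much of their structure theory rests on the double centralizer theorem of M\"uger \cite[Theorem 3.2]{m}, which says that passing to the centralizer is an involution on tensor subcategories and that the dimensions of a subcategory and its centralizer multiply to that of the ambient category. Its versions for subfactors are due to Ocneanu and Izumi, cf.\ \cite[Remark 3.3]{m}.

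The difficulty is that modularity concerns numbers, the traces of the monodromies, whereas centralizers are defined by the monodromies themselves. M\"uger passes from the former to the latter by a criterion \cite[Proposition 2.5]{m}, which he proves by positivity for unitary categories, referring to a theorem on handle slides for the general case. He then shows that the columns of $S$ give characters of the fusion ring, deduces a summation formula for the characteristic function of $\K'$, computes $S^2$, and applies the summation formula twice. Drinfeld, Gelaki, Nikshych and Ostrik \cite[Theorem 3.10]{dgno} extend the theorem to all braided fusion categories in characteristic zero, see also \cite[Section 8.21]{egno}. Their key tool is a characterization of centralizers due to Altsch\"uler and Brugui\`eres \cite[Appendix C]{dgno}. Shimizu \cite[Theorem 4.9]{sh} obtains a non-semisimple version, for Frobenius--Perron dimensions, by way of the Drinfeld center and its Hopf monad. Burciu \cite{bu} gives a formula for the centralizer in terms of cointegrals and a Fourier transform.

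Here we begin with $\K$ and let it produce its centralizer. Since $S$ is invertible, the projection onto $\K$ is a linear combination of operators `encircle by a ring labeled $V$'. Likewise, the projection onto the tensor unit is a combination of rings. Linking the second combination with the first cuts the first one open, and this shows that every label $V$ which occurs in it centralizes $\K$. An object of $\K''$ is therefore not affected by these rings, so the projection onto $\K$ acts on it as the identity. Thus it lies in $\K$. The same computation gives the coefficients, and with them the dimension formula.

The individual devices are familiar. Weights for rings were defined by a linear system with matrix $S$ in \cite{rt}, see also \cite{ke}. That a suitably weighted ring cuts a pair of strands is the encircling lemma of Lickorish \cite{li}, cf.\ \cite[Corollary 3.1.11]{bk} and \cite[Lemmas 2.46--2.48]{bb}, and using one ring to cancel another is standard in Kirby calculus. We do not need the encircling lemma as an input, since our weights have the cutting property by definition. What we have not found in the literature is the use of two linked rings to prove the double centralizer theorem directly.

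Section 2 fixes notation and records elementary properties of projections and rings. Section 3 contains the proof of the theorem. In Section 4 we deduce the factorization theorems. Nothing is assumed beyond the basic formalism of ribbon categories.

\section{Preliminaries on Projections and Rings}

\subsection{Notation}

We follow the conventions of \cite{m}. Let $\F$ be a field. A pre-modular category $\C$ is a semisimple $\F$-linear ribbon category with a finite set $\Gamma$ of representatives of the simple objects, where $\one\in\Gamma$ and $\End\,X=\F$ for $X\in\Gamma$. We take the tensor product and the duality to be strict and write $XY$ for $X\otimes Y$. The cups $r_X:\one\to X\ol X$ and caps $e_X:X\ol X\to\one$ satisfy $e_X\circ r_X=d(X)$ and the zigzag identities
\begin{equation}\label{zigzag}
(\id_X\otimes e_{\ol X})\circ(r_X\otimes\id_X)=\id_X=(e_X\otimes\id_X)\circ(\id_X\otimes r_{\ol X}).
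\end{equation}
With $c$ the braiding, the monodromy and its trace are
\[ c_M(X,Y)=c(Y,X)\circ c(X,Y),\qquad S(X,Y)=\mathrm{Tr}\,c_M(X,Y). \]

\begin{defin}[\cite{t}, {\cite[Definition 3.1]{m}}]
$\C$ is modular if the matrix $(S(X,Y))_{X,Y\in\Gamma}$ is invertible.
\end{defin}

A \emph{semisimple tensor subcategory} $\K\subset\C$ is a full subcategory that contains $\one$ and is closed under isomorphisms, tensor products, direct sums, subobjects and duals. We put $\Gamma_\K=\Gamma\cap\K$ and $\dim\K=\sum_{X\in\Gamma_\K}d(X)^2$. The \emph{trivial} subcategory consists of the multiples of $\one$. The \emph{centralizer} $\K'$ is the full subcategory of those $X$ with $c_M(X,Y)=\id_{XY}$ for all $Y\in\K$. It is again a semisimple tensor subcategory, by naturality of $c$, the hexagon axioms, and the fact that $c_M(\ol Y,\ol X)$ is the transpose of $c_M(X,Y)$. Since $c_M(X,Y)$ and $c_M(Y,X)$ are conjugate, $\K\subset\K''$.

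\subsection{Projections}

For $U\in\C$, let $P_\K(U)\in\End\,U$ be the projection onto the sum of those isotypic components of $U$ which lie in $\K$. It is natural in $U$. We write $P_0$ when $\K$ is trivial.

\begin{lemma}\label{l-proj}
Let $X,V,W\in\Gamma$.
\begin{itemize}
\item[(i)] We have $d(X)\neq0$ and $P_0(X\ol V)=\delta_{X,V}\,d(X)^{-1}\,r_X\circ e_X$.
\item[(ii)] If $Y\in\K$, then $P_\K(\ol WY)$ is the identity for $W\in\K$ and zero for $W\notin\K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The spaces $\Hom(\one,X\ol V)$ and $\Hom(X\ol V,\one)$ vanish for $V\ne X$ and are spanned by $r_X$ and $e_X$ for $V=X$. Thus $P_0(X\ol X)=t\,r_X\circ e_X\neq0$ for some $t\in\F$, and idempotence gives $t\,d(X)=1$.

(ii) If $W\in\K$ then $\ol WY\in\K$. Otherwise $\Hom(Z,\ol WY)\cong\Hom(Z\ol Y,\ol W)=0$ for all $Z\in\K$.
\end{proof}

\subsection{Rings}

For $f\in\End(AW\ol WB)$ we denote by
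\[ \cl_{W\ol W}(f)=(\id_A\otimes e_W\otimes\id_B)\circ f\circ(\id_A\otimes r_W\otimes\id_B)\ \in\End(AB) \]
the result of closing up the strands $W,\ol W$.

\begin{defin}
The ring labeled $W$ around $U$ is $R_W(U)=\cl_{W\ol W}\big(c_M(U,W)\otimes\id_{\ol W}\big)\in\End\,U$.
\end{defin}

This morphism is natural in $U$ and has trace $S(U,W)$. Hence
\begin{equation}\label{e-ring}
R_W(U)=\frac{S(U,W)}{d(U)}\,\id_U\qquad\text{for } U\in\Gamma.
\end{equation}
If $c_M(U,W)=\id$, then $S(U,W)=d(U)d(W)$ and $R_W(U)=d(W)\,\id_U$.

The next lemma says that a ring around two strands can be drawn between them, clasping one on each side.

\begin{lemma}\label{l-ring}
For all objects $A,B,W$,
\[ R_W(AB)=\cl_{W\ol W}\big(c_M(A,W)\otimes c_M(\ol W,B)^{-1}\big)
=\cl_{\ol WW}\big(c_M(A,\ol W)^{-1}\otimes c_M(W,B)\big). \]
\end{lemma}

\begin{proof}
The three diagrams are isotopic. In formulas, the hexagon axioms and naturality give
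\begin{align*}
c_M(AB,W)&=(\id_A\otimes c(W,B))\circ(c_M(A,W)\otimes\id_B)\circ(\id_A\otimes c(B,W)),\\
(c(B,W)\otimes\id_{\ol W})\circ(\id_B\otimes r_W)&=(\id_W\otimes c(B,\ol W)^{-1})\circ(r_W\otimes\id_B),\\
(\id_B\otimes e_W)\circ(c(W,B)\otimes\id_{\ol W})&=(e_W\otimes\id_B)\circ(\id_W\otimes c(\ol W,B)^{-1}).
\end{align*}
Substituting these into the definition of $R_W(AB)$ yields the first expression. The ring closed on the left, $\cl_{\ol WW}(\id_{\ol W}\otimes c_M(W,U))$, is also natural in $U$ with trace $S(U,W)$, so it equals $R_W(U)$. The same computation with left and right exchanged yields the second expression.
\end{proof}

\section{Centralizers from Two Linked Rings}

Let $\C$ be modular and $\K\subset\C$ a semisimple tensor subcategory. A natural endomorphism of the identity functor is determined by its scalar values on $\Gamma$. By (\ref{e-ring}) and the invertibility of $S$, the $R_V$ with $V\in\Gamma$ therefore form a basis of the space of these endomorphisms. In particular, there are unique scalars $a_V,b_W$ such that
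\begin{equation}\label{e-ab}
P_\K=\sum_{V\in\Gamma}a_VR_V,\qquad P_0=\sum_{W\in\Gamma}b_WR_W.
\end{equation}

\begin{prop}\label{p-chain}
For all $X\in\Gamma$ and $Y\in\K$,
\begin{equation}\label{e-key}
a_X\,c_M(X,Y)=\Big(\sum_{W\in\Gamma_\K}b_W\,S(X,W)\Big)\,\id_{XY}.
\end{equation}
\end{prop}

\begin{proof}
For $W,V\in\Gamma$, consider the endomorphism of $XY$ given by the chain
\begin{center}
\begin{tikzpicture}[thick,
  over/.style={preaction={draw=white,line width=6pt}}]
\draw (-0.4,0) arc (180:360:1);
\draw (3.2,0) arc (0:180:1);
\draw[over] (0,-1.6) -- (0,1.6);
\draw[over] (2.8,-1.6) -- (2.8,1.6);
\draw[over] (1.6,0) arc (0:180:1);
\draw[over] (1.2,0) arc (180:360:1);
\node[below] at (0,-1.6) {$X$};
\node[below] at (2.8,-1.6) {$Y$};
\node at (0.7,1.3) {$W$};
\node at (2.1,1.3) {$V$};
\end{tikzpicture}
\end{center}
It is obtained from
\[ c_M(X,W)\otimes c_M(\ol W,\ol V)^{-1}\otimes c_M(V,Y)\ \in\End(X\,W\ol W\,\ol VV\,Y) \]
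by closing up both $W\ol W$ and $\ol VV$. We may close either pair first, so Lemma \ref{l-ring} gives
\[ \cl_{\ol VV}\big(R_W(X\ol V)\otimes c_M(V,Y)\big)=\cl_{W\ol W}\big(c_M(X,W)\otimes R_V(\ol WY)\big). \]
Multiply by $a_Vb_W$ and sum over $V$ and $W$. By (\ref{e-ab}),
\[ \sum_{V\in\Gamma}a_V\,\cl_{\ol VV}\big(P_0(X\ol V)\otimes c_M(V,Y)\big)
=\sum_{W\in\Gamma}b_W\,\cl_{W\ol W}\big(c_M(X,W)\otimes P_\K(\ol WY)\big). \]
By Lemma \ref{l-proj}(i), only $V=X$ contributes on the left, and (\ref{zigzag}) turns this term into
\[ \frac{a_X}{d(X)}\,\cl_{\ol XX}\big((r_X\circ e_X)\otimes c_M(X,Y)\big)=\frac{a_X}{d(X)}\,c_M(X,Y). \]
By Lemma \ref{l-proj}(ii), the right hand side is $\sum_{W\in\Gamma_\K}b_W\,R_W(X)\otimes\id_Y$. Now (\ref{e-key}) follows from (\ref{e-ring}).
\end{proof}

\begin{theorem}[{M\"uger \cite[Theorem 3.2]{m}}]\label{dct}
For every semisimple tensor subcategory $\K$ of a modular category $\C$,
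\begin{itemize}
\item[(i)] $\K''=\K$,
\item[(ii)] $\dim\K\cdot\dim\K'=\dim\C$.
\end{itemize}
\end{theorem}

\begin{proof}
Taking $Y=\one$ shows that the sum in (\ref{e-key}) equals $a_X$. Thus $a_X\,c_M(X,Y)=a_X\,\id_{XY}$ for all $Y\in\K$, so $a_X=0$ unless $X\in\K'$. For $X\in\K'$ the sum equals $\kappa\,d(X)$, where $\kappa=\sum_{W\in\Gamma_\K}b_W\,d(W)$. Therefore
\begin{equation}\label{e-proj}
P_\K=\kappa\sum_{X\in\Gamma_{\K'}}d(X)\,R_X\qquad\text{and}\qquad \kappa\cdot\dim\K'=1,
\end{equation}
the second equation being the value of the first on $\one$.

(i) If $Z\in\K''$, then $R_X(Z)=d(X)\,\id_Z$ for all $X\in\K'$. By (\ref{e-proj}) we get $P_\K(Z)=\id_Z$, that is, $Z\in\K$.

(ii) Applied to the trivial subcategory, whose centralizer is $\C$, (\ref{e-proj}) says that $\dim\C\neq0$ and $b_W=d(W)/\dim\C$. Hence $\kappa=\dim\K/\dim\C$, and $\kappa\cdot\dim\K'=1$ is the claim.
\end{proof}

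\begin{rema}
1. The argument never divides by $\dim\K$ or $\dim\K'$. That they are non-zero, which is not obvious in positive characteristic, is a consequence of it.

2. Formula (\ref{e-proj}) itself is known. It is what one gets by applying \cite[Lemma 2.13]{m} to $\K'$ once the theorem is available, and it is closely related to the main result of \cite{bu}. The gain lies in obtaining it first. Part (i) then follows as in von Neumann's bicommutant theorem, from the fact that the projection onto a subspace is built from the commutant.

3. Modularity is also characterized by $\dim\C\neq0$ together with triviality of $\C'$, cf.\ \cite{br} and \cite[Corollary 2.16]{m}. We neither use nor reprove the fact that these conditions imply invertibility of $S$. Nor does our argument cover the extensions in \cite{dgno,sh} to categories that are not modular.
\end{rema}

\begin{coro}
$\K$ and $\K'$ have the same center, i.e.\ $\K\cap\K'=\K'\cap\K''$. If $\K$ is symmetric, it is the center of $\K'$.
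\end{coro}

\begin{proof}
Use $\K''=\K$, and note that $\K$ is symmetric iff $\K\subset\K'$.
\end{proof}

\section{Factorization of Modular Categories}

The arguments of this section are essentially those of \cite[Section 4.1]{m} and \cite{dgno}. We give them in full, so that the structure theorems depend only on Theorem \ref{dct}(i). We write $\K\boxtimes\cL$ for the product of $\F$-linear categories, completed under direct sums. Its simple objects are the $Y\boxtimes X$ with $Y$ and $X$ simple.

\begin{theorem}[{M\"uger \cite[Theorem 4.2]{m}}]\label{t-prod}
Let $\K$ be a semisimple tensor subcategory of a modular category $\C$, and suppose that $\K$ is modular. Then $\cL=\K'$ is modular, and $\C\simeq\K\boxtimes\cL$ as ribbon categories.
\end{theorem}

\begin{proof}
If $X\in\K\cap\cL$ is simple, its row in the $S$-matrix of $\K$ is $d(X)$ times the row of $\one$. Thus $\K\cap\cL$ is trivial.

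Define $F:\K\boxtimes\cL\to\C$ by $F(Y\boxtimes X)=YX$. As in any braided category \cite{js}, the isomorphisms
\[ \id_Y\otimes c(X,Y_1)\otimes\id_{X_1}:\ YX\,Y_1X_1\longrightarrow YY_1\,XX_1 \]
make $F$ a tensor functor. By the hexagon axioms, $F$ is braided precisely when $c_M(Y,X)=\id$ for all $Y\in\K$ and $X\in\cL$, which is the case. For the same reason the twist satisfies $\theta_{YX}=\theta_Y\otimes\theta_X$, so $F$ is a ribbon functor.

Let $Y,Y_1\in\Gamma_\K$ and $X,X_1\in\Gamma_\cL$. The objects $\ol{Y_1}Y\in\K$ and $X_1\ol X\in\cL$ have no common simple summand other than $\one$. Hence
\[ \dim\Hom(YX,Y_1X_1)=\dim\Hom(\ol{Y_1}Y,X_1\ol X)=\delta_{Y,Y_1}\,\delta_{X,X_1}. \]
So $F$ maps the simple objects to pairwise non-isomorphic simple objects. It is therefore fully faithful, and its essential image $\E$ is a semisimple tensor subcategory containing $\K$ and $\cL$. By Theorem \ref{dct}(i), $\E'\subset\K'\cap\cL'=\cL\cap\K$ is trivial, and $\E=\E''=\C$. Thus $F$ is an equivalence.

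Finally, the $S$-matrix of $\C$ is now the Kronecker product of those of $\K$ and $\cL$, so the latter is invertible.
\end{proof}

\begin{defin}
A modular category is prime if it has no modular semisimple tensor subcategory other than itself and the trivial one.
\end{defin}

\begin{theorem}[{M\"uger \cite[Theorem 4.5]{m}}]
Up to ribbon equivalence, each modular category is a product of finitely many prime modular categories.
\end{theorem}

\begin{proof}
If $\C$ is not prime, Theorem \ref{t-prod} gives $\C\simeq\K\boxtimes\cL$ with $\K,\cL$ modular and $1<|\Gamma_\K|<|\Gamma|$. Since $|\Gamma|=|\Gamma_\K|\cdot|\Gamma_\cL|$, also $|\Gamma_\cL|<|\Gamma|$, and we conclude by induction on $|\Gamma|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk} B. Bakalov, A. Kirillov, Jr.: {\it Lectures on Tensor Categories and Modular Functors}. University Lecture Series 21, Amer. Math. Soc., 2001.

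\bibitem{bb} M. B\"arenz, J. W. Barrett: Dichromatic state sum models for four-manifolds from pivotal functors. arXiv:1601.03580.

\bibitem{br} A. Brugui\`eres: Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3. Math. Ann. {\bf 316} (2000), 215--236.

\bibitem{bu} S. Burciu: Conjugacy classes and centralizers for pivotal fusion categories. arXiv:1904.02226.

\bibitem{dgno} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik: On braided fusion categories I. Selecta Math. {\bf 16} (2010), 1--119. arXiv:0906.0620.

\bibitem{egno} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik: {\it Tensor Categories}. Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem{js} A. Joyal, R. Street: Braided tensor categories. Adv. Math. {\bf 102} (1993), 20--78.

\bibitem{ke} T. Kerler: Bridged links and tangle presentations of cobordism categories. Adv. Math. {\bf 141} (1999), 207--281. arXiv:math/9806114.

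\bibitem{li} W. B. R. Lickorish: The skein method for three-manifold invariants. J. Knot Theory Ramifications {\bf 2} (1993), 171--194.

\bibitem{m} M. M\"uger: On the structure of modular categories. Proc. London Math. Soc. {\bf 87} (2003), 291--308. arXiv:math/0201017.

\bibitem{rt} N. Reshetikhin, V. G. Turaev: Invariants of 3-manifolds via link polynomials and quantum groups. Invent. Math. {\bf 103} (1991), 547--597.

\bibitem{sh} K. Shimizu: Non-degeneracy conditions for braided finite tensor categories. Adv. Math. {\bf 355} (2019), 106778. arXiv:1602.06534.

\bibitem{t} V. G. Turaev: {\it Quantum Invariants of Knots and 3-Manifolds}. de Gruyter, 1994.

\end{thebibliography}

\end{document}
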